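\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\bn}{\mathbf n}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}

\title[Infinite-dimensional tori for perturbed mKdV: a short proof]
{A short construction of infinite-dimensional invariant tori for the
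perturbed modified KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Wu and Yuan proved that $u_t=-u_{xxx}+6u^2u_x+\partial_x(u^5)$ on the circle
has infinite-dimensional invariant tori filled with almost periodic solutions.
We give a short self-contained proof of their theorem, based on Wick ordering
and a weighted norm on the coefficients of the Hamiltonian.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

On the circle, the modified Korteweg--de Vries equation is integrable and has
invariant tori of infinite dimension. Wu and Yuan~\cite{WY} have recently shown
that such tori also exist for
\begin{equation}\label{pde}
 u_t=-u_{xxx}+6u^2u_x+\partial_x(u^5),\qquad x\in\T=\R/2\pi\Z,
\end{equation}
where $u$ is real with zero mean. There is no potential to adjust, so the only
parameters are the amplitudes of the solution. We give a short proof of their
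theorem. It quotes no KAM theorem and no statement from~\cite{WY}.

\subsection{Context and background}

Kuksin and P\"oschel~\cite{KP96} used amplitudes as parameters to construct
finite-dimensional tori for the nonlinear Schr\"odinger equation (NLS). In
equations of KdV type the nonlinearity also loses a derivative. There,
finite-dimensional tori were obtained by Kuksin~\cite{Kuk98}, see
also~\cite{KaP03}, and for quasi-linear perturbations of mKdV by Baldi, Berti
and Montalto~\cite{BBM}. The admissible size of these tori depends on their
dimension, so these results give nothing in infinite dimension.

\subsection{Statement of the main result}

Let $H^v_0$ be the space of real functions $u=\sum_{n\ne0}u_ne^{inx}$ for which
\[
 \|u\|_v^2=\tfrac12\sum_{n\ne0}\jb n^{2v}|u_n|^2<\infty,
 \qquad \jb n=(1+|n|^2)^{1/2}.
\]
For $S\subset\N=\{1,2,\dots\}$ and positive numbers $\xi=(\xi_j)_{j\in S}$ put
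\[
 z_\xi(\theta)=\sum_{j\in S}2\sqrt{\xi_j}\cos(jx+\theta_j),
 \qquad T_\xi=z_\xi(\T^S),
\]
where $\T^S$ carries the product topology. The following is
\cite[Theorem~1.1]{WY}.

\begin{theorem}\label{main}
Let $s\ge2$ and let $S\subset\N$ be infinite, with
$L=\sum_{j\in S}1/j<\infty$. Given $\varepsilon,\vartheta\in(0,1)$, one can
find $b_j>0$ with $\sum_{j\in S}\jb j^{2s+8}b_j<\infty$ and a Borel set
\[
 \mathcal G\subset\mathcal B=\prod_{j\in S}[b_j/2,b_j],
 \qquad \PP(\mathcal G)\ge1-\vartheta,
\]
where $\PP$ is the product of the uniform probabilities, such that every
$\xi\in\mathcal G$ admits a map $\Psi_\xi:T_\xi\to H^{s+4}_0$ and frequencies
$\omega\in\R^S$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $z,z'\in T_\xi$ we have $\|\Psi_\xi z\|_{s+4}\le\varepsilon$ and
\[
 e^{-1/64}\|z-z'\|_s\le\|\Psi_\xi z-\Psi_\xi z'\|_s\le e^{1/64}\|z-z'\|_s.
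\]
The map $\Psi_\xi\circ z_\xi$ is a homeomorphism from $\T^S$ onto the compact
set $\mathcal T_\xi=\Psi_\xi(T_\xi)$, for the topologies of both $H^s_0$ and
$H^{s+3}_0$.
\item For each $\theta\in\T^S$, the curve $\Psi_\xi z_\xi(\theta+t\omega)$ lies
in $C(\R;H^{s+3}_0)\cap C^1(\R;H^s_0)$, solves \eqref{pde}, and is Bohr almost
periodic in $H^{s+3}_0$.
\item We have $k\cdot\omega\ne0$ for all finitely supported
$k\in\Z^S\setminus\{0\}$, and each forward orbit in \textup{(ii)} is dense in
$\mathcal T_\xi$ for the $H^{s+3}_0$ topology.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof gives $\Psi_\xi z=V(z)(\,\cdot+\beta(z))$, where $\beta$ and
$V-\mathrm{id}$ have small Lipschitz constants. Thus $\mathcal T_\xi$ is a
deformation of the flat torus on the prescribed sites $S$.
\end{remark}

\subsection{Historical remarks on almost periodic solutions}

With a potential as external parameter, almost periodic solutions go back to
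Bourgain~\cite{Bou96,Bou05} and P\"oschel~\cite{Pos02}. P\"oschel excites, or
\emph{opens}, one mode after another, each far smaller than the last. Bernier,
Gr\'ebert and Robert~\cite{BGR} made this scheme work for NLS without external
parameters, on sparse sets of sites. Bernier and Procesi~\cite{BP} removed the
sparsity by means of action--Toeplitz Hamiltonians, and \cite{WY} adapts that
class to \eqref{pde}. Huang~\cite{Huang} has since treated generalized
Benjamin--Ono equations, with sites chosen during the construction.

We keep P\"oschel's scheme and borrow several devices. From~\cite{BGR} comes
the removal of all terms of degree three within the iteration. That paper also
uses Wick renormalization, for NLS. From~\cite{WY} come the general shape of
the norms, the arithmetic of the divisors, the choice of terms to remove before
an opening, and the argument for rational independence. Removing the mean
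transport by a translation is Staffilani's gauge transformation~\cite{Sta}.
Freezing the $L^2$ norm as a parameter, and opening a site after finitely many
KAM steps, both appear in~\cite{Huang}. For KAM iterations with linear
convergence, see P\"oschel's account~\cite{Pos11} of a scheme of R\"ussmann.

\subsection{Main difficulties and proof strategy}

The troublesome terms of the Hamiltonian have the form $g_n|u_n|^2$, with $n$
large and $g_n$ depending on other modes. Their divisors do not grow with $n$,
so removing them seems to require unbounded vector fields. They also supply
the entries of the twist matrix, which must stay invertible as its size tends
to infinity. In~\cite{WY} the limit of $g_n$ as $n\to\infty$, and a second,
iterated limit, are followed through all brackets and openings, and the flows
contain a transport term. We avoid this as follows.
\begin{enumerate}[label=(\arabic*)]
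\item We Wick order the Hamiltonian and make the $L^2$ norm an independent
action. The nonlinearity then has no troublesome terms. Those created later
satisfy $g_n=O(1/n)$, because of an elementary inequality between two weights
(Lemma~\ref{weights}), which is the main new ingredient. No limits of
coefficients and no regularizing normal form are needed, and all flows solve
analytic ordinary differential equations in $H^s_0$.
\item One averaging step (Lemma~\ref{step}) replaces the triangular Newton
scheme, the cubic normalization and the two preparatory normal forms
of~\cite{WY}. We apply it finitely many times between openings and never
construct a finite-dimensional invariant torus.
\item One matrix, with a column for each site whether open or not, records the
twist. An opening hardly changes it, so earlier corrections need not be stored.
\end{enumerate}

Sections~\ref{s:ham} and~\ref{s:spaces} set up the Hamiltonian and the norms.
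Sections~\ref{s:hom} and~\ref{s:flows} treat small divisors and flows.
Sections~\ref{s:kam} and~\ref{s:open} contain the induction, and
Section~\ref{s:limit} takes the limit.

\section{Hamiltonian formulation}\label{s:ham}

Write $\int$ for the mean over $\T$, put $\rho_n=u_nu_{-n}$ for $n\ge1$, and
let $M=\sum_{n\ge1}\rho_n=\frac12\int u^2$. Equation \eqref{pde} reads
\[
 \dot u_n=in\,\partial_{u_{-n}}\mathcal H,\qquad
 \mathcal H=\sum_{n\ge1}n^2\rho_n+\frac12\int u^4+\frac16\int u^6,
\]
and $M$ generates the translations $\tau_cu=u(\,\cdot+c)$. The Wick-ordered
powers are
\[
 W_4=\int u^4-12M^2,\qquad W_6=\int u^6-30MW_4-120M^3 .
\]
We add one degree of freedom. Let $\mathcal P=\R^2\times H^s_0$, with points
$\zeta=(\theta_0,\rho_0,u)$ and the continuous nondegenerate two-form
$\Omega=d\theta_0\wedge d\rho_0+\int(\partial_x^{-1}\,\cdot\,)(\,\cdot\,)$.
If $F$ does not depend on $\theta_0$, the field $X_F$ defined by
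$\Omega(X_F,\cdot)=dF$ is
\[
 \dot\theta_0=\partial_{\rho_0}F,\qquad \dot\rho_0=0,\qquad
 \dot u_n=in\,\partial_{u_{-n}}F .
\]
We shall work with
\[
 K(\rho_0,u)=\sum_{n\ge1}n^2\rho_n+\bigl(\tfrac12+5\rho_0\bigr)W_4
 +\tfrac16W_6+6\rho_0^2+20\rho_0^3 .
\]
A tuple $\bn=(n_1,\dots,n_q)$, or the monomial $u_\bn=u_{n_1}\cdots u_{n_q}$,
has a \emph{simple pair} at $n\ge1$ if $n$ and $-n$ each occur in it exactly
once.

\begin{lemma}[Wick ordering]\label{wick}
\textup{(a)} No monomial of $W_4$ or $W_6$ has a simple pair. The terms of
$W_4$ that are products of the $\rho_n$ add up to $-6\sum_{n\ge1}\rho_n^2$.

\textup{(b)} Let $(\theta_0,\rho_0,u)(t)$ be an orbit of $X_K$ with
$\rho_0=M(u)$ and $u\in C(\R;H^{s+3}_0)\cap C^1(\R;H^s_0)$. Then
$\tau_{\theta_0}u$ has the same regularity and solves \eqref{pde}.
\end{lemma}

\begin{proof}
(a) The terms of $F$ with a simple pair at $n$ add up to $\rho_nQF$, where
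$QF=\partial_{u_n}\partial_{u_{-n}}F|_{u_{\pm n}=0}$. At $u_{\pm n}=0$ we have
$Q\int u^p=p(p-1)\int u^{p-2}$ and $Q(MF)=F+M\,QF$. Hence
\[
 QW_4=24M-24M=0,\qquad QW_6=30\int u^4-30W_4-360M^2=0 .
\]
In particular $W_4$ contains no $\rho_n\rho_m$ with $n\ne m$. The coefficient
of $\rho_n^2$ is $6-12$.

(b) Since $K(M(u),u)=\mathcal H(u)$, the chain rule shows that the right side
of \eqref{pde}, evaluated at $u$, equals $\dot u+\dot\theta_0u_x$. Now apply
$\tau_{\theta_0}$.
\end{proof}

\section{Spaces of Hamiltonians}\label{s:spaces}

From now on $A$ is a finite initial segment of $S$, possibly empty,
$A_0=A\cup\{0\}$, and $J=\min(S\setminus A)$ is the next site to be opened.
The letter $C$ denotes large constants that depend only on $s$, $S$ and $A$.

\subsection{Norms and weights}

Let $0<b_j\le1$ for $j\in A$, and put $b_A=\min_{j\in A}b_j$, with
$b_\varnothing=1$. The parameter $\xi$ ranges over a compact subset $E$ of the
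box $\prod_{j\in A}[b_j/2,b_j]$, which is a point if $A=\varnothing$. We write
$\PP$ for normalized Lebesgue measure on the box. For a function $f$ on $E$,
the symbol $\partial_jf$ stands for any difference quotient of $f$ between two
points of $E$ that differ only in $\xi_j$. For $\gamma>0$ the norm
\[
 |f|_\gamma=\sup|f|+\gamma\max_{j\in A}\sup|\partial_jf|
\]
is submultiplicative; empty suprema are zero. Define coordinates by
\[
 y_0=\rho_0-\sum_{j\in A}\xi_j,\qquad
 u_{\pm j}=\sqrt{\xi_j+y_j}\,e^{\pm i\theta_j}\quad(j\in A),\qquad
 u^\perp=(u_n)_{|n|\notin A_0},
\]
and write $y_n=\rho_n$ for $n\in\N\setminus A$. A \emph{series} is an expression
\[
 F=\sum_{k,m,q}\ \sum_{\bn=(n_1,\dots,n_q)}F_{k,m}(\bn)\,
 e^{ik\cdot\theta}y^mu_\bn,
 \qquad k\in\Z^A,\quad m\in\Z_{\ge0}^{A_0},\quad |n_a|\notin A_0 .
\]
Its coefficients are continuous on $E$, are symmetric in $\bn$, satisfy
$F_{-k,m}(-\bn)=\overline{F_{k,m}(\bn)}$, and vanish unless
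\begin{equation}\label{rules}
 \pi(k)+n_1+\dots+n_q=0\quad\text{and}\quad |k|+q\text{ is even}.
\end{equation}
Here $\pi(k)=\sum_jjk_j$, and $|k|$, $|m|$ are $\ell^1$ norms. The terms with
given $(k,m,q)$ form a \emph{block} of \emph{degree} $2|m|+q$. We write
$F^{\le d}$ and $F^{\ge d}$ for truncations by degree. A monomial is
\emph{integrable} if it is a product of the $y_n$, $n\ge0$. Terms depending on
$\xi$ alone are always discarded. The Poisson bracket
\[
 \{F,G\}=\sum_{j\in A}j\,(F_{\theta_j}G_{y_j}-F_{y_j}G_{\theta_j})
 +i\sum_{|n|\notin A_0}nF_{u_n}G_{u_{-n}}
\]
preserves reality and \eqref{rules}.

We use two weights. Let $w(\bn)$ be the largest $n$ at which $\bn$ has a simple
pair, or $1$ if there is none. Let $\mu(\bn)=\max(1,|n_1|,\dots,|n_q|)$. If
$\bn$ contains both $\mu(\bn)$ and $-\mu(\bn)$, delete one copy of each to get
$\bn'$; otherwise let $\bn'=\bn$. Put $w_*(\bn)=\mu(\bn)\mu(\bn')$ and
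\begin{align*}
 \|F\|_{\sigma,r}&=\sum_{k,m,q}e^{\sigma|k|}r^{2|m|+q}
   \sup_\bn w(\bn)|F_{k,m}(\bn)|_\gamma,\\
 \|\chi\|^*_{\sigma,r}&=\sum_{k,m,q}\jb k^{s+4}e^{\sigma|k|}r^{2|m|+q}
   \sup_\bn w_*(\bn)|\chi_{k,m}(\bn)|_\gamma .
\end{align*}
The second norm is used for generating functions. Deleting monomials does not
increase either norm, and
$\|F^{\ge d}\|_{\sigma,r'}\le(r'/r)^d\|F\|_{\sigma,r}$ for $r'\le r$.

\subsection{Poisson brackets and Lie series}

\begin{lemma}[The weights]\label{weights}
For all tuples $\ba,\bb$ and all $\ell\ne0$,
\[
 w(\ba,\bb)\le w(\ba)\,w_*(\bb),\qquad
 |\ell|\,w(\ba,\bb)\le w(\ba,\ell)\,w_*(\bb,-\ell).
\]
\end{lemma}

\begin{proof}
Let $n=w(\ba,\bb)$. Either $n\le\mu(\bb)$, or $\ba$ has a simple pair at $n$.
This proves the first inequality.

For the second, write $w_*(\bb,-\ell)=\mu\mu'$ as in the definition, so that
$|\ell|\le\mu$. We are done if $n\le\mu'$, and also if $(\ba,\ell)$ has a
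simple pair at $n$. The latter holds when $n>\mu$. There remains the case
$\mu'<n\le\mu$. Then $(\bb,-\ell)$ consists of $\mu$, $-\mu$ and entries of
modulus at most $\mu'$. If $|\ell|\le\mu'$, then $|\ell|n\le\mu'\mu$. Otherwise
$\bb$ consists of $\ell$ and entries of modulus less than $n$, so $(\ba,\ell)$
again has a simple pair at $n$.
\end{proof}

\begin{lemma}[Iterated brackets]\label{lie}
Let $\chi$ have degree at most five, let $0<\delta\le\sigma\le1$, and put
$\ad_\chi F=\{F,\chi\}$. For all $h\ge1$,
\[
 \frac1{h!}\|\ad_\chi^hF\|_{\sigma-\delta,\,e^{-\delta}r}
 \le\bigl(C\delta^{-1}r^{-2}\|\chi\|^*_{\sigma,r}\bigr)^h\|F\|_{\sigma,r}.
\]
\end{lemma}

\begin{proof}
Take a block $(k,m,q)$ of $F$, of degree $d$, and a block $(k',m',q')$ of
$\chi$, of degree $d'$. Call their coefficients $f$ and $g$. In the second sum
of their bracket, the coefficient at $\bn$ is an average, over the splittings
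of $\bn$ into $\ba$ and $\bb$, of
\[
 iqq'\ell\,f(\ba,\ell)\,g(\bb,-\ell).
\]
There is no sum over $\ell$, which is determined by \eqref{rules}. In the
$j$th term of the first sum, the coefficient is an average of
$ij(k_jm_j'-m_jk_j')f(\ba)g(\bb)$. By Lemma~\ref{weights} and $d'\le5$, the
$w$-weighted suprema of these blocks add up to at most
\[
 C(|k|+d)\jb{k'}\,\sup w|f|_\gamma\,\sup w_*|g|_\gamma .
\]
They have Fourier index $k+k'$ and degree $d+d'-2$. Since
$(|k|+d)e^{-\delta(|k|+d)}\le1/\delta$, summing over all pairs of blocks gives
the case $h=1$. Apply it $h$ times with $\delta/h$ in place of $\delta$, and
use $h^h\le e^hh!$.
\end{proof}

\subsection{Frequency bounds}

A \emph{Hamiltonian with data} $(A,E,\gamma,\sigma,r)$ is the sum $H$ of
$\sum n^2y_n$ and a series of finite norm $\|\cdot\|_{\sigma,r}$. We always
require
\begin{equation}\label{data}
 0<\sigma\le1,\qquad 0<r^2\le\gamma\le b_A/4 .
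\end{equation}
Let $N=\sum_{n\ge0}\lambda_n(\xi)y_n$ and $Z$ be the integrable parts of $H$ of
degrees two and four, and put $R=H-N$. For $n\ge0$ and $j\in S$ define the
\emph{twist matrix}
\[
 \Lambda_{nj}=\partial_j\lambda_n\quad(j\in A),\qquad
 \Lambda_{nj}=\partial_{y_n}(\partial_{y_0}+\partial_{y_j})Z\quad(j\notin A).
\]
The second formula predicts the first, because opening $j$ shifts both $y_0$
and $y_j$ by $\xi_j$. The \emph{defect} $\Delta(H)$ is the least $\Delta$ such
that, on $E$ and for all $n\ge0$ and $j\in S$,
\begin{equation}\label{twist}
 \jb n|\lambda_n-n^2|\le\Delta,\qquad
 |\Lambda_{nj}-12\cdot\one_{n=0}+6\cdot\one_{n=j}|
 \le\Delta\bigl(\one_{n=j}+\jb n^{-1}\bigr).
\end{equation}
We shall keep the defect below
\[
 \kappa=1/(L+6).
\]
For $A=\varnothing$, Lemma~\ref{wick}(a) shows that $K$ has
$Z=6y_0^2-3\sum_{n\ge1}y_n^2$. Its remainder $R$ has bounded coefficients and
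no simple pairs. Hence, for $K$,
\begin{equation}\label{start}
 \Delta(K)=0,\qquad R^{\le3}=0,\qquad \|R\|_{1,r}\le Cr^4 .
\end{equation}

If $n\notin A_0$, the monomials $y_n$ and $y_ny_{n'}$ with $n'\ne n$ have a
simple pair at $n$, so their weight $w$ is at least $n$. The indices
$n\in A_0$ are bounded by $C$. Therefore the contributions of a series $F$ to
$\lambda_n$, and to $\Lambda_{nj}$ for $j\notin A$, satisfy
\begin{equation}\label{extract}
 |\lambda_n(F)|_\gamma\le\frac{C\|F\|_{\sigma,r}}{\jb n\,r^2},\qquad
 |\Lambda_{nj}(F)|_\gamma\le
 \bigl(\one_{n=j}+\jb n^{-1}\bigr)\frac{C\|F\|_{\sigma,r}}{r^4}.
\end{equation}
Since $\gamma\ge r^2$, the first bound also controls the columns $j\in A$, and
\begin{equation}\label{defect}
 \Delta(H+F)\le\Delta(H)+Cr^{-4}\|F\|_{\sigma,r}.
\end{equation}

\section{Homological equations}\label{s:hom}

Call $e^{ik\cdot\theta}y^mu_\bn$ \emph{removable} if it satisfies
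\eqref{rules}, is not integrable, has degree at most five, and at most three
entries of $\bn$ differ from $\pm J$. Every monomial of $R^{\le3}$ is removable.

\begin{proposition}[Small divisors]\label{hom}
Let $\Delta(H)\le\kappa$ and $0<\delta\le\sigma$. There is a compact set
$E'\subset E$ with $\PP(E\setminus E')\le C\delta\gamma/b_A$ such that, for
every series $P$ of removable monomials, the equation $\{N,\chi\}=-P$ has a
solution on $E'$ of degree at most five with
\[
 \|\chi\|^*_{\sigma-\delta,r}\le C\delta^{-C}\gamma^{-1}\|P\|_{\sigma,r}.
\]
\end{proposition}

\begin{proof}
We obtain $\chi$ by dividing each coefficient of $P$ by $iD$, where
\[
 D=D(k,\bn)=\sum_{j\in A}jk_j\lambda_j+\sum_{a=1}^qn_a\lambda_{|n_a|}.
\]
This preserves reality, because $D(-k,-\bn)=-D(k,\bn)$. By \eqref{twist},
\begin{equation}\label{div}
 \Bigl|D-\sum_jj^3k_j-\sum_an_a^3\Bigr|\le\kappa(|k|+q),\qquad
 |\partial_jD+6jk_j|\le\kappa(|jk_j|+|k|+5).
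\end{equation}

\smallskip\noindent\emph{The case $k=0$.}
By \eqref{rules} and nonintegrability, $q=4$ and no two entries are opposite.
Then $|\sum n_a^3|=3|(n_1+n_2)(n_1+n_3)(n_2+n_3)|\ge3$, so $|D|\ge1$.

\smallskip\noindent\emph{Large entries.}
Suppose that $\mu(\bn)>C_0\jb k^2$, where $C_0=C_0(s,S,A)$ is large. Let
$n,n',n''$ be the entries other than $\pm J$, padded with zeros and ordered by
decreasing modulus. Their sum $\Sigma$ satisfies $|\Sigma|\le C\jb k\le|n|/10$.
Moreover $|n'|\ge(|n|-|\Sigma|)/2$ and
\[
 n^3+n'^3+n''^3=\Sigma^3-3(n+n')(\Sigma-n)(\Sigma-n').
\]
If $n+n'\ne0$, this and \eqref{div} give
\begin{equation}\label{large}
 |D|\ge\tfrac9{10}n^2-C\jb k^3\ge\tfrac12n^2\ge\tfrac12w_*(\bn).
\end{equation}
If $n+n'=0$, all other entries have modulus at most $C\jb k$. Then
$w(\bn)=|n|$ and $w_*(\bn)\le C\jb kw(\bn)$. Deleting $n$ and $n'$ does not
change $D$, and leaves a removable monomial with $\mu\le C_0\jb k^2$.

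\smallskip\noindent\emph{Measure estimate.}
Let $E'$ be the subset of $E$ on which
$|D|\ge\delta\gamma\jb k^{-|A|-7}$ for all removable monomials with $k\ne0$
and $\mu(\bn)\le C_0\jb k^2$. For each $k$ these are at most $C\jb k^6$
conditions. Choose $j\in A$ maximizing $|jk_j|$. Then $|k|\le L|jk_j|$, so
\eqref{div} gives
\[
 |\partial_jD|\ge\bigl(6-\kappa(L+6)\bigr)|jk_j|\ge5 .
\]
By Fubini's theorem each condition removes probability at most
$\delta\gamma\jb k^{-|A|-7}/b_A$. Summing over $k$ bounds $\PP(E\setminus E')$.

\smallskip\noindent\emph{The solution.}
Every removable monomial now satisfies either \eqref{large}, or both
$|D|\ge\delta\gamma\jb k^{-|A|-7}$ on $E'$ and $w_*\le C\jb k^4w$. By
\eqref{div}, $|1/D|_\gamma\le(\inf|D|)^{-1}+C\gamma\jb k(\inf|D|)^{-2}$. In
either case
\[
 w_*(\bn)\,|1/D|_\gamma\le C\delta^{-2}\gamma^{-1}\jb k^Cw(\bn).
\]
The factor $e^{-\delta|k|}$ absorbs all powers of $\jb k$ at the price of
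$C\delta^{-C}$.
\end{proof}

\section{Hamiltonian flows}\label{s:flows}

In this section $\xi$ is fixed and \eqref{data} holds. Put
\[
 U(A,r)=\{\zeta\in\mathcal P:\ |y_j|<r^2\ (j\in A_0),\ \|u^\perp\|_s<r/2\}.
\]
Let $\mathcal D(\sigma,r)$ be the set of complex $(\theta,y,u^\perp)$ that
satisfy the same inequalities and $|\operatorname{Im}\theta_j|<\sigma$ for
$j\in A_0$. There $\|u^\perp\|_{\ell^1}\le2\|u^\perp\|_s<r$. So a series
converges absolutely on $\mathcal D(\sigma,r)$, and its sum is holomorphic and
bounded by $\|F\|_{\sigma,r}$.

We regard $\zeta$ as the vector $(\theta_0,u,(\rho_n)_{n\ge0})$, and measure
differences of points and tangent vectors by
\[
 |\zeta|_{A,r}=\max\Bigl(|\theta_0|,\ \|u\|_s,\
 r^{-1}\max_{j\in A_0}|\rho_j|\Bigr).
\]
This quantity increases when $A$ grows or $r$ decreases. We write
$\|\zeta\|_{s+4}$ for $\|u\|_{s+4}$.

Let $A\subset A'$ and $r'\le r$. An \emph{$\eta$-map} is an analytic symplectic
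local diffeomorphism $\phi:U(A',r')\to U(A,r)$ which preserves $\rho_0$ and
$M$, commutes with $u\mapsto\tau_cu$ and with shifts of $\theta_0$, and satisfies
\begin{gather*}
 |\phi\zeta-\zeta|_{A,r}\le\eta,\qquad
 1+\|\phi\zeta\|_{s+4}\le e^\eta(1+\|\zeta\|_{s+4}),\\
 |(\phi\zeta-\zeta)-(\phi\zeta'-\zeta')|_{A,r}
 \le(e^\eta-1)\,|\zeta-\zeta'|_{A',r'} .
\end{gather*}
In particular $\phi$ is $e^\eta$-Lipschitz from $|\cdot|_{A',r'}$ to
$|\cdot|_{A,r}$. The identity
$\phi\circ\psi-\mathrm{id}=(\phi-\mathrm{id})\circ\psi+(\psi-\mathrm{id})$
shows that an $\eta$-map composed with an $\eta'$-map is an $(\eta+\eta')$-map.

\begin{proposition}[Flow estimates]\label{flow}
Let $\chi$ have degree at most five, and let
$c_\chi=r^{-2}\|\chi\|^*_{\sigma,r}$ be finite. Then
$|X_\chi|_{A,r}\le Cc_\chi$ on $U(A,r)$. Suppose also that
$0<\delta\le\min(\sigma,1/4)$ and $Cc_\chi/(\delta r)\le\eta\le1$, with $C$
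large enough. Then for $0\le t\le1$ the flow $\phi^t$ of $X_\chi$ is an
$\eta$-map $U(A,r/2)\to U(A,r)$, and
$F\circ\phi^t=\sum_{h\ge0}t^h\ad_\chi^hF/h!$ whenever $\|F\|_{\sigma,r}<\infty$.
\end{proposition}

\begin{proof}
On $\mathcal D(\sigma,r)$, for $j\in A_0$ and $v\in\{s,s+4\}$, the components
of $X_\chi$ obey
\begin{equation}\label{field}
 |\dot\theta_j|\le Cc_\chi,\qquad |\dot y_j|\le Cc_\chi r^2,\qquad
 \|\dot u^\perp\|_v\le Cc_\chi(r+\|u^\perp\|_v).
\end{equation}
The first two bounds follow by differentiating the series. For the third, a
block contributes
\[
 inq\,e^{ik\cdot\theta}y^m\sum_{n_2+\dots+n_q=n-\pi(k)}
 \chi_{k,m}(-n,n_2,\dots,n_q)\,u_{n_2}\cdots u_{n_q}
\]
to $\dot u_n$. The weight $w_*\ge|n|$ absorbs the factor $n$, and
$\jb n^v\le C\jb k^v\mu(n_2,\dots,n_q)^v$. Young's inequality, with the largest
index in weighted $\ell^2$ and the others in $\ell^1$, gives the bound.

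For $j\in A$ we have $r^2\le|\xi_j+y_j|\le2$ by \eqref{data}, hence
$|\dot u_{\pm j}|\le Cc_\chi$. Thus $|X_\chi|_{A,r}\le Cc_\chi$ on
$\mathcal D(\sigma,r)$, and $X_\chi$ is a holomorphic vector field in both
$H^s$ and $H^{s+4}$. By \eqref{field} its flow maps $\mathcal D(\delta/2,2r/3)$
into $\mathcal D(\delta,3r/4)$ for $0\le t\le1$. The map
$g=\phi^t-\mathrm{id}$ is holomorphic there, with $|g|_{A,r}\le Cc_\chi$.
Gronwall's inequality gives the $H^{s+4}$ bound. The real flow is symplectic.
It has the required symmetries and conserved quantities because $\chi$ is
translation invariant and independent of $\theta_0$.

Let $\zeta,\zeta'\in U(A,r/2)$ and $d=|\zeta-\zeta'|_{A,r}$. For a suitable
determination of the angles,
\[
 |\theta_j-\theta_j'|\le Cd/r,\qquad |y_j-y_j'|\le rd,\qquad
 \|u^\perp-u'^\perp\|_s\le d .
\]
Parametrize the segment between the two points, in these coordinates, by
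$[0,1]$. The complex neighborhood of $[0,1]$ of radius $\delta r/(Cd)$ is
mapped into $\mathcal D(\delta/2,2r/3)$. Cauchy's estimate therefore gives
$|g(\zeta)-g(\zeta')|_{A,r}\le Cc_\chi d/(\delta r)\le\eta d$.

Finally, $\frac d{dt}F\circ\phi^t=\{F,\chi\}\circ\phi^t$, all sums being
absolutely convergent. Since $e^{-\delta}>3/4$, Lemma~\ref{lie} bounds the
Taylor remainder of order $h$ by $2^{-h}\|F\|_{\sigma,r}$.
\end{proof}

\section{KAM iteration}\label{s:kam}

\begin{lemma}[Averaging step]\label{step}
Let $H=N+R$ satisfy $\Delta(H)\le\kappa$, and let $0<\delta\le\sigma/4$. Let
$P$ be either $R^{\le3}$ or the sum of all removable terms of $R$. Suppose
that, for a suitable $C$,
\[
 \eta:=C\delta^{-C}\gamma^{-1}r^{-3}\|P\|_{\sigma,r}\le1 .
\]
Then for $\xi$ in the set $E'$ of Proposition~\ref{hom} there is an $\eta$-map
$\phi:U(A,r/2)\to U(A,r)$ with
\[
 H\circ\phi=H-P+F,\qquad
 \|F\|_{\sigma-2\delta,\,r/2}\le\eta r\|R\|_{\sigma,r}.
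\]
\end{lemma}

\begin{proof}
Take $\chi$ from Proposition~\ref{hom}, and apply Proposition~\ref{flow} at
width $\sigma-\delta$ to get $\phi=\phi^1$. The function $N$ is analytic on
$\mathcal P$, since $\lambda_n=O(n^2)$, and
$N\circ\phi=N-\int_0^1P\circ\phi^t\,dt$. Hence
\[
 F=\sum_{h\ge1}\frac1{h!}\ad_\chi^h\Bigl(R-\frac P{h+1}\Bigr).
\]
By Lemma~\ref{lie}, the $h$th term has norm at most
$2(\eta r/4)^h\|R\|_{\sigma,r}$.
\end{proof}

Let $H$ and $H'$ be Hamiltonians with $A\subset A'$, $r'\le r$ and
$E'\subset E$, where a parameter set is identified with the cylinder over it.
We say that $H'$ is \emph{obtained from $H$ at cost $\eta$} if, for each
$\xi\in E'$, we have $H'=H\circ\phi$ for some $\eta$-map
$\phi:U(A',r')\to U(A,r)$, and if
\[
 \PP(E\setminus E')\le\eta,\qquad \Delta(H')\le\Delta(H)+\eta,\qquad
 \sup_{n\ge0}\,\sup_{E'}|\lambda_n'-\lambda_n|\le\eta .
\]
Costs add under composition. We call $H$ \emph{$\alpha$-small} if
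\[
 \sigma=2^{-|A|},\qquad \gamma\le\min(r,\alpha b_A),\qquad
 \|R\|_{\sigma,r}\le\alpha\gamma r^2,\qquad
 \|R^{\le3}\|_{\sigma,r}\le\alpha\gamma r^3 .
\]
In that case
\begin{equation}\label{residual}
 |X_R|_{A,r}\le C\alpha\qquad\text{where }y=0\text{ and }u^\perp=0 .
\end{equation}
Indeed, only the blocks with $|m|+q\le1$ contribute at such points. On them
$w_*\le C\jb k^2$ by \eqref{rules}. So their sum has norm
$\|\cdot\|^*_{\sigma/2,r}$ at most $C\|R^{\le3}\|_{\sigma,r}$, and
Proposition~\ref{flow} applies.

\begin{proposition}[Normal form]\label{kam}
There is $C_1=C_1(s,S,A)$ with the following property. Let $H$ be
$\alpha$-small, with $\Delta(H)+C_1\alpha\le\kappa$. Then, for a sequence of
radii $\bar r\to0$, one obtains from $H$ at cost $C_1\alpha$ a Hamiltonian
$\bar H$ with data $(A,\bar E,\gamma,\sigma/2,\bar r)$ such that
\[
 \bar H=N+Z+G+F,\qquad
 \|Z\|_{\sigma/2,\bar r}+\|G\|_{\sigma/2,\bar r}=O(\bar r^4),\qquad
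 \|F\|_{\sigma/2,\bar r}=O(\bar r^6).
\]
Here $N$ and $Z$ are the integrable parts of $\bar H$ of degrees two and four.
Every monomial of $G$ is nonintegrable and has at least four entries different
from $\pm J$. The implied constants may depend on $H$ and its data, but not on
$\bar r$.
\end{proposition}

\begin{proof}
Put $r_\nu=2^{-\nu}r$, $\delta_\nu=\sigma/(4\nu+4)^2$, $\sigma_0=\sigma$ and
$\sigma_{\nu+1}=\sigma_\nu-2\delta_\nu$, so that $\sigma_\nu\ge3\sigma/4$.
Write $\|\cdot\|_\nu$ for the norm at $(\sigma_\nu,r_\nu)$. Starting from
$H_0=H$, apply Lemma~\ref{step} with $\delta=\delta_\nu$ and $P=R_\nu^{\le3}$
to get
\[
 H_{\nu+1}=H_\nu-R_\nu^{\le3}+F_{\nu+1}.
\]
We claim that this can be continued indefinitely, with
\begin{equation}\label{claim}
 \|F_h\|_h\le2^{-7h}\alpha\gamma r^3\qquad(h\ge1).
\end{equation}
Suppose that $\nu$ steps have been made. Then
$R_\nu^{\ge4}=R_0^{\ge4}+\sum_{1\le h\le\nu}F_h^{\ge4}$, and $R_\nu^{\le3}$ is
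part of $F_\nu$ if $\nu\ge1$. By \eqref{claim} and scaling,
\begin{equation}\label{bounds}
 \|R_\nu^{\le3}\|_\nu\le2^{-7\nu}\alpha\gamma r^3,\qquad
 \|R_\nu\|_\nu\le2^{1-4\nu}\alpha\gamma r^2,\qquad
 \|R_\nu^{\ge6}\|_\nu\le2^{1-6\nu}\alpha\gamma r^2 .
\end{equation}
The next step therefore has
\[
 \eta\le C(\nu+1)^C2^{-4\nu}\alpha\le C2^{-3\nu}\alpha,\qquad
 \|F_{\nu+1}\|_{\nu+1}\le\eta r_\nu\|R_\nu\|_\nu
 \le C\alpha\,2^{-8\nu}\alpha\gamma r^3 .
\]
As $\alpha\le1/C_1$, a large $C_1$ gives $\eta\le1$ and \eqref{claim} for
$h=\nu+1$. The step removes probability at most $C\delta_\nu\alpha$. By
\eqref{extract}, \eqref{defect} and $\gamma\le r$, it changes each $\lambda_n$
and increases the defect by at most $C2^{-3\nu}\alpha$. The total cost is thus
at most $C\alpha$, uniformly in $\nu$. For large $C_1$ the defect stays below
$\kappa$, and the claim follows.

Now stop at a large $\nu$. Apply Lemma~\ref{step} once more, at width
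$3\sigma/4$ with $\delta=\sigma/8$, taking for $P$ all removable terms of
$R_\nu$. By \eqref{bounds}, $\|P\|_\nu\le\|R_\nu\|_\nu=O(r_\nu^4)$. So
$\eta=O(r_\nu)$, the new error is $O(r_\nu^6)$, and this step costs at most
$C\alpha+O(r_\nu)$. Let $\bar r=r_{\nu+1}$, and let $G$ consist of the
nonintegrable terms of $R_\nu-P$ of degrees four and five. What remains after
subtracting $N+Z+G$ is $R_\nu^{\ge6}$ plus part of the new error. It is
$O(\bar r^6)$ by \eqref{bounds}.
\end{proof}

\section{Successive openings}\label{s:open}

\subsection{Opening map}

Let $A'=A\cup\{J\}$, $b_J=a^2$ and $E'=E\times[b_J/2,b_J]$. Passing to the
coordinates of $A'$ amounts to the substitution
\[
 \mathcal O:\qquad u_{\pm J}\mapsto\sqrt{\xi_J+y_J}\,e^{\pm i\theta_J},\qquad
 y_0\mapsto y_0+\xi_J ,
\]
where the square root is expanded in $y_J$. It preserves reality and
\eqref{rules}.

\begin{lemma}[Opening estimate]\label{open}
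Let $a\le r/(50\jb J^s)$ and $\gamma'\le\min(\gamma,a^2)$. Then
$U(A',a/2)\subset U(A,r)$ and
$\|\mathcal OF\|_{\sigma,a/2}\le\|F\|_{\sigma,r}$, where the left side refers
to $(A',E',\gamma')$.
\end{lemma}

\begin{proof}
On $U(A',a/2)$ the old $|y_0|$ is at most $2a^2$, and the old $\|u^\perp\|_s$
is at most $2\jb J^sa$. This gives the inclusion.

We have $|\xi_J^{1/2-h}|_{\gamma'}\le(2h+2)\,a\,(2/a^2)^h$ and
$|\binom{1/2}h|\le1$. So the expansion of $u_{\pm J}$ has new norm at most
$e^\sigma a\sum_{h\ge0}(2h+2)2^{-h}\le24a$, and $y_0+\xi_J$ has new norm at
most $3a^2\le r^2$. The norm is submultiplicative when one factor depends only
on $(\xi,\theta,y)$. Deleting all entries $\pm J$ from a tuple does not increase
$w$. Each of the $q$ factors in a block is $u_J$, or $u_{-J}$, or stays in
$u^\perp$. Hence the image of the block has norm at most
\[
 e^{\sigma|k|}r^{2|m|}(24a+24a+a/2)^q\sup_\bn w(\bn)|F_{k,m}(\bn)|_\gamma .
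\]
Since $49a\le r$, summing over the blocks proves the estimate. The
rearrangement converges absolutely, so $\mathcal OF$ and $F$ are the same
function on $U(A',a/2)$.
\end{proof}

\subsection{One step of the loop}

\begin{proposition}[Induction step]\label{induction}
Let $H$ be $\alpha$-small, with $\Delta(H)+C_1\alpha\le\kappa$, and let
$\alpha'>0$. Then one can choose $b_J$ and obtain from $H$, at cost
$2C_1\alpha$, an $\alpha'$-small Hamiltonian $H'$ on $A'=A\cup\{J\}$ whose
radius $r'$ satisfies
\begin{equation}\label{radii}
 r'\le\sqrt{b_J}\le r/(50\jb J^{s+4}).
\end{equation}
\end{proposition}

\begin{proof}
Take $\bar H=N+Z+G+F$ from Proposition~\ref{kam}, and put
\[
 a=\frac{\bar r}{50\jb J^{s+4}},\qquad b_J=a^2,\qquad \gamma'=a^{11/5},\qquad
 r'=a^{6/5},\qquad \sigma'=\sigma/2,\qquad H'=\mathcal O\bar H .
\]
We let $\bar r\to0$. Eventually \eqref{radii}, $\gamma'\le r'$, the conditions
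\eqref{data} for the new data, and the hypotheses of Lemma~\ref{open} all hold.
The inclusion $U(A',r')\subset U(A,\bar r)$ is a $0$-map, and no parameter is
lost. Let $\lambda_n$ and $\Lambda_{nj}$ belong to $\bar H$. Since $Z$ is
quadratic in the $y_n$,
\[
 H'=\sum_{n\ge0}(\lambda_n+\xi_J\Lambda_{nJ})\,y_n+Z+\mathcal OG+\mathcal OF .
\]
The monomials of $\mathcal OG$ are still nonintegrable. They have degree at
least four, because four factors are untouched by $\mathcal O$.

\smallskip\noindent\emph{Smallness.}
Lemma~\ref{open} and scaling from $a/2$ to $r'$ give
\[
 \|Z+\mathcal OG\|_{\sigma',r'}=O(r'^4)=O(a^{1/5}\gamma'r'^2),\qquad
 \|\mathcal OF\|_{\sigma',r'}=O(a^6)=O(a^{1/5}\gamma'r'^3).
\]
Also $\gamma'=a^{1/5}b_{A'}$. So $H'$ is $\alpha'$-small once $a$ is small.

\smallskip\noindent\emph{Twist.}
First ignore $\mathcal OF$. The columns $j\notin A'$ of the twist matrix are
unchanged, because $Z$ is. So is column $J$, because
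$\partial_J(\lambda_n+\xi_J\Lambda_{nJ})=\Lambda_{nJ}$. By \eqref{extract}
applied to $Z$, we have $|\Lambda_{nJ}|_\gamma=O(\jb n^{-1})$, and $\gamma$ is
fixed. Hence $\lambda_n$ and the entries $\Lambda_{nj}$ with $j\in A$ change by
$O(a^2\jb n^{-1})$. By \eqref{extract} and \eqref{defect}, the term
$\mathcal OF$ adds $O(a^6/r'^4)=O(a^{6/5})$ to the $\lambda_n$ and to the
defect. So the opening costs less than $C_1\alpha$ once $a$ is small.
\end{proof}

\subsection{Iteration of the loop}

Fix $\eta=\min(\kappa,\varepsilon,\vartheta)/200$, and let $A_p$ consist of the
first $p$ elements of $S$. Choose $\alpha_p>0$ so small that
$2C_1(s,S,A_p)\alpha_p\le2^{-p-1}\eta$, and that the bound in \eqref{residual}
for $A_p$ and $\alpha_p$ is at most $2^{-p}$. By \eqref{start}, $H^{(0)}=K$ is
$\alpha_0$-small if we take $\gamma_0=r_0\le\eta$ small enough.

Proposition~\ref{induction} now yields, one after another, all the $b_j$ and
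$\alpha_p$-small Hamiltonians $H^{(p)}=N^{(p)}+R^{(p)}$ with data
$(A_p,E_p,\gamma_p,2^{-p},r_p)$. Each $H^{(p+1)}$ is obtained from $H^{(p)}$ at
cost $2^{-p-1}\eta$. The hypothesis on the defect always holds, since
$\Delta(K)=0$ and the costs add up to $\eta\le\kappa$. By \eqref{radii},
$r_{p+1}\le r_p/50$ and
\begin{equation}\label{tail}
 \sum_{j\in S\setminus A_p}\jb j^{2s+8}b_j<r_p^2/4\qquad(p\ge0).
\end{equation}
The compact set $\mathcal G_0=\bigcap_pE_p\subset\mathcal B$ has probability at
least $1-\eta\ge1-\vartheta$. On it each $\lambda_n^{(p)}$ converges uniformly
to a continuous function $\lambda_n$. Passing to the limit in \eqref{twist},
we get
\begin{equation}\label{limtwist}
 |\partial_j\lambda_n-12\cdot\one_{n=0}+6\cdot\one_{n=j}|
 \le\kappa\bigl(\one_{n=j}+\jb n^{-1}\bigr)
 \qquad(n\ge0,\ j\in S).
\end{equation}
Define $\omega_j=j(\lambda_j+\lambda_0)$ for $j\in S$.

\section{The limiting torus}\label{s:limit}

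\subsection{Convergence and invariance}

\begin{proposition}[The limiting embedding]\label{limit}
For each $\xi\in\mathcal G_0$ there is a map $\Psi:T_\xi\to H^{s+4}_0$ with
\[
 \|\Psi z\|_{s+4}\le3\eta,\qquad
 \bigl|\,\|\Psi z-\Psi z'\|_s-\|z-z'\|_s\bigr|\le3\eta\|z-z'\|_s ,
\]
such that every curve $\Psi z_\xi(\theta+t\omega)$ lies in
$C(\R;H^{s+3}_0)\cap C^1(\R;H^s_0)$ and solves \eqref{pde}.
\end{proposition}

\begin{proof}
\emph{Convergence.}
Write $U_p=U(A_p,r_p)$ and $|\cdot|_p=|\cdot|_{A_p,r_p}$. Note that $|\cdot|_0$
is equivalent to the norm of $\mathcal P$. Composing the maps of the first $p$
stages gives an $\eta$-map $\Phi_p:U_p\to U_0$ with $K\circ\Phi_p=H^{(p)}$ up
to a constant.

By \eqref{tail}, the points $\zeta=(\theta_0,M(z),z)$ with $z\in T_\xi$ lie in
every $U_p$ and satisfy $\|\zeta\|_{s+4}\le\eta$. At these points
$|\Phi_{p+1}\zeta-\Phi_p\zeta|_0\le e^\eta2^{-p-1}\eta$. So $\Phi_p$ converges
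uniformly on them, to a map of the form
\[
 \Phi(\theta_0,M(z),z)=\bigl(\theta_0+\beta(z),\,M(z),\,V(z)\bigr).
\]
The properties of $\eta$-maps pass to the limit. They give $M(V(z))=M(z)$,
$V\circ\tau_c=\tau_c\circ V$ and $\beta\circ\tau_c=\beta$, and by Fatou's lemma
$\|V(z)\|_{s+4}\le e^\eta(1+\eta)-1\le3\eta$.

All actions are constant on $T_\xi$. Hence $|\zeta-\zeta'|_p=\|z-z'\|_s$ for
every $p$ when $\theta_0=\theta_0'$, and so $\beta$ and $V-\mathrm{id}$ are
$2\eta$-Lipschitz in $H^s_0$. Put $\Psi z=\tau_{\beta(z)}V(z)$. Translations
are isometries, and $\|\tau_cv-v\|_s\le|c|\,\|v\|_{s+1}$. Therefore
$\|\Psi z-\Psi z'\|_s$ differs from $\|z-z'\|_s$ by at most
$(2\eta+6\eta^2)\|z-z'\|_s$. This proves both estimates.

\smallskip\noindent\emph{Invariance.}
Fix $\theta$, and let
\[
 z(t)=z_\xi\bigl((\theta_j+tj\lambda_j)_{j\in S}\bigr),\qquad
 \zeta(t)=\bigl(t\lambda_0,\,M(z(t)),\,z(t)\bigr).
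\]
Define $\zeta_p(t)$ in the same way, using $\lambda^{(p)}$ and only the sites
in $A_p$. It is an orbit of $N^{(p)}$ on which $y=0$ and $u^\perp=0$.

Along it $X_{H^{(p)}}$ belongs to $\mathcal P$ by \eqref{residual}. So does
$X_K(\Phi_p\zeta_p)$, because $\|\Phi_p\zeta_p\|_{s+4}\le3\eta$. As $D\Phi_p$
is symplectic and invertible, differentiating $K\circ\Phi_p=H^{(p)}$ gives
$D\Phi_p\,X_{H^{(p)}}=X_K\circ\Phi_p$ at these points. Consequently
\[
 \Bigl|\frac d{dt}\Phi_p\zeta_p(t)-X_K(\Phi_p\zeta_p(t))\Bigr|_0
 =|D\Phi_p\,X_{R^{(p)}}|_0\le e^\eta2^{-p}.
\]

By \eqref{tail}, the $\rho_0$-components of $\zeta_p$ and $\zeta$ differ by
less than $r_p^2$, and their actions in $A_p$ agree. Together with
$\lambda_n^{(p)}\to\lambda_n$ and dominated convergence, this gives
$|\zeta_p(t)-\zeta(t)|_p\to0$ locally uniformly in $t$. Hence
$\Phi_p\zeta_p(t)\to\Phi\zeta(t)$ locally uniformly in $\mathcal P$. By
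interpolation with the $H^{s+4}$ bound, the same holds in
$\R^2\times H^{s+3}_0$. The polynomial field $X_K$ is continuous from this
space to $\mathcal P$, so
\[
 \Phi\zeta(t)=\Phi\zeta(0)+\int_0^tX_K(\Phi\zeta(t'))\,dt' .
\]
Thus $\Phi\zeta(t)$ satisfies the hypotheses of Lemma~\ref{wick}(b). The
resulting solution of \eqref{pde} is
\[
 \tau_{t\lambda_0+\beta(z(t))}V(z(t))=\Psi\bigl(\tau_{t\lambda_0}z(t)\bigr)
 =\Psi z_\xi(\theta+t\omega).\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k\in\Z^S\setminus\{0\}$ have finite support, and put $W=\max_j|jk_j|$.
Since $|k|\le LW$, \eqref{limtwist} gives, for every $j\in S$,
\[
 |\partial_j(k\cdot\omega)-12\pi(k)+6jk_j|
 \le\kappa\bigl(W+|k|+|\pi(k)|\bigr)\le W+|\pi(k)| .
\]
If $|\pi(k)|\ge W/4$, choose $j\in S$ with $k_j=0$. Otherwise choose $j$ with
$|jk_j|=W$. In both cases no difference quotient $\partial_j(k\cdot\omega)$
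vanishes. So the closed set $\{\xi\in\mathcal G_0:k\cdot\omega=0\}$ meets each
line in the direction $\xi_j$ at most once, and it is null by Fubini's theorem.
Removing these countably many sets from $\mathcal G_0$ leaves a Borel set
$\mathcal G$ with $\PP(\mathcal G)\ge1-\vartheta$ on which the frequencies are
rationally independent. The summability of the $b_j$ is \eqref{tail}.

For $\xi\in\mathcal G$ take $\Psi_\xi$ from Proposition~\ref{limit}. Our choice
of $\eta$ gives the inequalities in (i). The map $\Psi_\xi\circ z_\xi$ is
injective and continuous into $H^s_0$. Being bounded in $H^{s+4}_0$, it is also
continuous into $H^{s+3}_0$. As $\T^S$ is compact, it is a homeomorphism onto
its image for both topologies. This proves (i).

The curves in (ii) are solutions with the stated regularity by
Proposition~\ref{limit}. A basic open subset of $\T^S$ restricts only finitely
many angles. By Kronecker's theorem, the linear flow with frequencies $\omega$
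is therefore minimal, all its forward orbits are dense, and the times $t$ at
which $t\omega$ lies in a given neighborhood of $0$ are relatively dense. Since
$\Psi_\xi\circ z_\xi$ is uniformly continuous into $H^{s+3}_0$, this gives the
almost periodicity in (ii) and the density in (iii).
\end{proof}

\section*{Use of AI tools}
This paper was written by an AI system.

\begin{thebibliography}{99}

\bibitem{BBM} P. Baldi, M. Berti and R. Montalto,
\emph{KAM for autonomous quasi-linear perturbations of mKdV},
Boll. Unione Mat. Ital. \textbf{9} (2016), 143--188.

\bibitem{BGR} J. Bernier, B. Gr\'ebert and T. Robert,
\emph{Infinite dimensional invariant tori for nonlinear Schr\"odinger
equations}, arXiv:2412.11845.

\bibitem{BP} J. Bernier and M. Procesi,
\emph{Lagrangian invariant tori for completely resonant nonlinear
Schr\"odinger equations}, arXiv:2610.26044.

\bibitem{Bou96} J. Bourgain,
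\emph{Construction of approximative and almost periodic solutions of perturbed
linear Schr\"odinger and wave equations},
Geom. Funct. Anal. \textbf{6} (1996), 201--230.

\bibitem{Bou05} J. Bourgain,
\emph{On invariant tori of full dimension for 1D periodic NLS},
J. Funct. Anal. \textbf{229} (2005), 62--94.

\bibitem{Huang} G. Huang,
\emph{Infinite-dimensional invariant tori for generalized Benjamin--Ono
equations on the circle}, arXiv:2612.03140.

\bibitem{KaP03} T. Kappeler and J. P\"oschel,
\emph{KdV \& KAM}, Springer, Berlin, 2003.

\bibitem{Kuk98} S. B. Kuksin,
\emph{A KAM-theorem for equations of the Korteweg--de Vries type},
Rev. Math. Math. Phys. \textbf{10} (1998), no.~3, 1--64.

\bibitem{KP96} S. B. Kuksin and J. P\"oschel,
\emph{Invariant Cantor manifolds of quasi-periodic oscillations for a nonlinear
Schr\"odinger equation}, Ann. of Math. (2) \textbf{143} (1996), 149--179.

\bibitem{Pos02} J. P\"oschel,
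\emph{On the construction of almost periodic solutions for a nonlinear
Schr\"odinger equation},
Ergodic Theory Dynam. Systems \textbf{22} (2002), 1537--1549.

\bibitem{Pos11} J. P\"oschel,
\emph{KAM \`a la R}, Regul. Chaotic Dyn. \textbf{16} (2011), 17--23.

\bibitem{Sta} G. Staffilani,
\emph{On solutions for periodic generalized KdV equations},
Internat. Math. Res. Notices (1997), no.~18, 899--917.

\bibitem{WY} Y. Wu and X. Yuan,
\emph{Infinite-dimensional invariant tori for the perturbed modified KdV
equation}, arXiv:2611.24652.

\end{thebibliography}
\end{document}
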